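\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remarkth}[theorem]{Remark}
\newenvironment{remark}{\begin{remarkth}\upshape}{\hfill$\diamond$\end{remarkth}}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\nh}{\mathrm{nh}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Hor}{\mathrm{Hor}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\bQ}{\overline{Q}}

\title{A short proof of the momentum map reduction\\ for nonholonomic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

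\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the Marsden--Weinstein--type reduction theorem of Balseiro, Garcia, Tori and Zuccalli \cite{BGTZ} for nonholonomic systems with horizontal gauge momenta. The proof consists in splitting the Liouville 1-form with a connection and differentiating once. The resulting identity displays all the reduced 2-forms simultaneously. It also gives the two results that the original proof takes from the literature, namely Chaplygin reduction and the dynamical condition for the gauge transformation. From the same identity we recover the description of the reduced spaces as cotangent bundles and as leaves of a reduced bracket. The Chaplygin ball serves as an illustration.
\end{abstract}

\section{Introduction}

There are two classical ways to reduce a cotangent bundle by a free and proper lifted action. One applies the general Marsden--Weinstein argument, which computes the kernel of the symplectic form on a momentum level set, and identifies the quotient afterwards. The other, going back to Sternberg and Weinstein \cite{Sternberg,Weinstein}, starts by splitting covectors with a principal connection. In this paper we show that the second way is particularly effective for nonholonomic systems with enough conserved quantities.

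Consider a nonholonomic system on a manifold $Q$, with constraint manifold $\M\subset T^*Q$ and symmetry group $G$, and suppose that it has the largest possible number $k$ of independent invariant {\em horizontal gauge momenta} $J_1,\dots,J_k$ \cite{BGM}. Garc\'ia-Naranjo and Montaldi \cite{GNM} and Balseiro and Yapu \cite{BY} constructed a gauge transformation, by a 2-form $\bB$, which preserves the dynamics and turns the $J_i$ into Casimirs of the reduced bracket. Extending \cite{BalFern}, Balseiro, Garcia, Tori and Zuccalli \cite{BGTZ} studied the case where the system is Chaplygin for a closed normal subgroup $G_W$. It then descends to an almost symplectic manifold $(T^*\tQ,\widetilde\Omega+\widetilde\bB)$, with $\tQ=Q/G_W$, on which $F=G/G_W$ acts. Their main theorem says that suitable level sets of the canonical momentum map have almost symplectic quotients, on which the reduced dynamics is hamiltonian. Balseiro and Machado Tereza \cite{BMT} later removed the hypothesis on $G_W$ by developing a momentum map reduction for almost Dirac structures.

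Our goal is to prove the theorem of \cite{BGTZ}, with the same hypotheses and the same 2-form $\bB$, directly from the definitions (Theorem~\ref{T:main}). The argument has two ingredients.

\smallskip
\noindent{\em The splitting of the Liouville form}. A connection and the functions $J_i$ identify $\M/G$ with $T^*(Q/G)\times\R^k$ and write the Liouville form of $\M$ as a sum of three terms. Its differential (Prop.~\ref{P:split}) leads to the global formula
\begin{equation}\label{Eq:intro}
\widetilde\Omega+\widetilde\bB=\rho_F^*\big(\Omega_{Q/G}+\overline\cB\,\big)+\widetilde\cY^i\wedge d\widetilde J_i .
\end{equation}
Here $\rho_F$ is the $F$-orbit projection, $\Omega_{Q/G}$ is the canonical form, $\overline\cB$ is semi-basic, and $\widetilde\cY^i$, $\widetilde J_i$ are induced by the connection and by the $J_i$. On a level set the last term vanishes, and what remains is the pull-back of a nondegenerate 2-form on the quotient.

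\smallskip
\noindent{\em The dynamical condition}. The reduced forms describe the dynamics because $\ii_{X_\nh}\bB=0$, where $X_\nh$ is the nonholonomic vector field. In \cite{BGTZ} this is quoted from \cite{BY}. We obtain it by evaluating the identity of Prop.~\ref{P:split} on $X_\nh$ and polarizing (Prop.~\ref{P:dyn}).

\smallskip
Compared with \cite{BGTZ}, we do not need the correspondence between equivariant sections, the computation of symplectic orthogonals and kernels, or Koiller's reduction theorem \cite{Koiller}, which is the case $k=0$ of Prop.~\ref{P:split}. Unlike \cite{BMT}, we use no Dirac structures. The only outside facts involved are the standard ones on quotients by free and proper actions and on basic forms. The other two theorems of \cite{BGTZ} follow in a few lines, in Secs.~\ref{S:ident} and~\ref{S:bracket}, without cotangent bundle reduction or the shift-trick.

Both ingredients have precedents. Splitting covectors by a connection is the idea of \cite{Sternberg,Weinstein}, and it underlies \cite{Koiller}. The Liouville form is expanded in an adapted coframe in the proof of \cite[Prop.~3.7]{BGTZ}, where it serves only to check the momentum map relation. The decomposition $\bB=B_1+\cB$ is due to \cite{BY}, and the skew-symmetry that we get by polarization is the one behind the 3-form of \cite{GNM}. What we add is the observation that the splitting, made globally and at the start, replaces the rest of the argument.

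\tableofcontents

\section{Nonholonomic systems and the Liouville form}\label{S:prelim}

In this section we fix the hypotheses and prove the identity on which the paper rests. Repeated indices are summed. The Liouville form of a cotangent bundle $T^*N$ is $\Theta_N$, and $\Omega_N=-d\Theta_N$.

\subsection{Symmetries and conserved quantities}\label{Ss:setup}

Let $L=\frac12\kappa-U$ be a mechanical lagrangian on $Q$, with kinetic energy metric $\kappa$, and let $D\subset TQ$ be the subbundle of permitted velocities. Write $\kappa^\sharp(v)=\kappa(v,\cdot)$, and let $\tau:\M\to Q$ be the subbundle $\M:=\kappa^\sharp(D)$ of $T^*Q$. Since $\kappa$ is positive definite,
\begin{equation}\label{Eq:MD}
\text{the restriction of covectors to $D$ is an isomorphism }\ \M\to D^*.
\end{equation}
We denote by $\Theta_\M$, $\Omega_\M$ and $H_\M$ the pull-backs to $\M$ of $\Theta_Q$, $\Omega_Q$ and the hamiltonian, and we set $\cC:=(T\tau)^{-1}(D)\subset T\M$. A form on the total space of a bundle is {\em semi-basic} if its contraction with every vector tangent to the fibers is zero. The following fact is well known.

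\begin{lemma}\label{L:nondeg}
If $\beta$ is a semi-basic 2-form on $\M\to Q$, then $(\Omega_\M+\beta)|_\cC$ is nondegenerate. In particular, $\Omega_N+\beta$ is nondegenerate for every semi-basic 2-form $\beta$ on a cotangent bundle $T^*N\to N$.
\end{lemma}

\begin{proof}
Regard $a\in\M_q$ as a vector tangent to the fiber at $m\in\M_q$. For $X\in\cC_m$ we have
\begin{equation}\label{Eq:fiber}
(\Omega_\M+\beta)(X,a)=a(T\tau(X)).
\end{equation}
By \eqref{Eq:MD}, a vector in the kernel projects to zero, so it is some $a\in\M_q$. Then \eqref{Eq:fiber} gives $a|_D=0$, and thus $a=0$. The last assertion is the case $Q=N$, $D=TN$.
\end{proof}

As in \cite{BS93}, the {\em nonholonomic vector field} is the section $X_\nh$ of $\cC$ such that
\begin{equation}\label{Eq:Xnh}
\ii_{X_\nh}\Omega_\M|_\cC=dH_\M|_\cC .
\end{equation}
At $m=\kappa^\sharp(v)$ we have $dH_\M(a)=a(v)$, so \eqref{Eq:fiber} shows that $T\tau(X_\nh(m))=v$.

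Let a Lie group $G$, with Lie algebra $\g$, act freely and properly on $Q$ preserving $L$ and $D$. Denote the orbit projections by $\pi:Q\to\bQ:=Q/G$ and $\rho:\M\to\M/G$. Then $X_\nh$ and $H_\M$ descend to $X_\red$ and $H_\red$ on $\M/G$. Let $V=\ker T\pi$, $S=D\cap V$ and $k=\operatorname{rank}(S)$, and define $J:\M\to\g^*$ by $\langle J(m),\xi\rangle=m(\xi_Q)$. Infinitesimal generators of $\g$-valued functions are taken pointwise. Two hypotheses are in force throughout.

\begin{itemize}
\item The {\em dimension assumption} \cite{BKMM}: $TQ=D+V$. Equivalently, $T\rho$ maps each $\cC_m$ onto $T_{\rho(m)}(\M/G)$.
\item The {\em conserved quantity assumption}: there are $k$ functionally independent $G$-invariant horizontal gauge momenta. These are first integrals of $X_\nh$ of the form $J_i(m)=m(Y_i)$, where $Y_i=(\zeta_i)_Q$ is a section of $S$ and $\zeta_i:Q\to\g$.
\end{itemize}

By \eqref{Eq:MD}, $J_i$ determines $Y_i$, which is therefore $G$-invariant. Independence of the $dJ_i$ along the zero section says that $Y_1,\dots,Y_k$ is a global frame of $S$, as in \cite[Sec.~2.3]{BGTZ}.

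\subsection{The splitting of the Liouville form}

Choose any $G$-invariant distributions $\Hor$ and $W$ with $D=\Hor\oplus S$ and $V=S\oplus W$, so that
$$
TQ=\Hor\oplus S\oplus W,\qquad u=u_H+u_S+u_W .
$$
Define 1-forms $Y^i$ and a $\g$-valued 1-form $A_W$ on $Q$ by $u_S=Y^i(u)Y_i$ and $u_W=(A_W(u))_Q$. For a 1-form $\theta$ on $Q$ put $d^D\theta(u,u'):=d\theta(u-u_W,u'-u'_W)$. With $\cY^i:=\tau^*Y^i$ and $K_W:=d^DA_W$, the first part of the gauge transformation of \cite{BY} is
$$
B_1:=\langle J,\tau^*K_W\rangle+J_i\,\tau^*d^DY^i .
$$
Both summands are $G$-invariant, since $J$ and $A_W$ are equivariant and $J_i$ and $Y^i$ are invariant. Finally, let $\varphi:\M\to T^*\bQ$ be the $G$-invariant map dual to the horizontal lift:
\begin{equation}\label{Eq:phi}
\langle\varphi(m),T\pi(u)\rangle=m(u_H),\qquad m\in\M_q,\ u\in T_qQ .
\end{equation}

\begin{proposition}\label{P:split}
The map $(\varphi,J_1,\dots,J_k)$ induces a diffeomorphism $\M/G\to T^*\bQ\times\R^k$, and
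\begin{equation}\label{Eq:split}
(\Omega_\M+B_1)|_\cC=\big(\varphi^*\Omega_{\bQ}+\cY^i\wedge dJ_i\big)|_\cC .
\end{equation}
\end{proposition}

\begin{proof}
The induced map is a morphism of vector bundles over $\bQ$. On each fiber it is the isomorphism $\M_q\simeq D_q^*=\Hor_q^*\oplus S_q^*\simeq T^*_{\pi(q)}\bQ\times\R^k$, so it is a diffeomorphism.

For $X\in T_m\M$ and $u=T\tau(X)$ we have $\Theta_\M(X)=m(u_H)+m(u_S)+m(u_W)$, that is,
$$
\Theta_\M=\varphi^*\Theta_{\bQ}+J_i\,\cY^i+\langle J,\tau^*A_W\rangle .
$$
Apply $-d$ and restrict to $\cC$, where $\tau^*A_W$ vanishes:
$$
\Omega_\M|_\cC=\big(\varphi^*\Omega_{\bQ}+\cY^i\wedge dJ_i-J_i\,\tau^*dY^i-\langle J,\tau^*dA_W\rangle\big)|_\cC .
$$
Since $d$ and $d^D$ agree on vectors of $D$, the last two terms add up to $-B_1|_\cC$.
\end{proof}

From now on we identify $\M/G$ with $T^*\bQ\times\R^k$.

\subsection{The first step reduction}\label{Ss:first}

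Suppose that $W$ satisfies the {\em vertical symmetry condition} \cite{BJac}: it is the distribution tangent to the orbits of a closed normal subgroup $G_W$ of $G$, with Lie algebra $\mathfrak w$. (Such a distribution is automatically $G$-invariant.) Let $\pi_W:Q\to\tQ:=Q/G_W$ be the projection. The group $F=G/G_W$, with Lie algebra $\mathfrak f=\g/\mathfrak w$, acts freely and properly on $\tQ$, and $\tQ/F=\bQ$.

Apply Prop.~\ref{P:split} to the group $G_W$, for which $k=0$ and $\Hor=D$. It identifies $\M/G_W$ with $T^*\tQ$, through the map $\rho_W:\M\to T^*\tQ$ given by
\begin{equation}\label{Eq:rhoW}
\langle\rho_W(m),T\pi_W(u)\rangle=m(u),\qquad m\in\M_q,\ u\in D_q,
\end{equation}
and it says that $\rho_W^*\Omega_{\tQ}$ agrees on $\cC$ with $\Omega_\M+\langle J,\tau^*K_W\rangle$. By \eqref{Eq:rhoW}, $\rho_W$ intertwines the $G$-action with the cotangent lift of the $F$-action. Hence $T^*\tQ/F=\M/G$ and $\rho=\rho_F\circ\rho_W$, where $\rho_F$ is the $F$-orbit projection.

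A $G$-invariant form on $\M$ whose contraction with vectors tangent to the $G_W$-orbits is zero descends to an $F$-invariant form on $T^*\tQ$. In this way $H_\M$, $J_i$, $\cY^i$ and $\langle J,\tau^*K_W\rangle$ descend to $\widetilde H$, $\widetilde J_i$, $\widetilde\cY^i$ and $B_{\langle J\mathcal K\rangle}$. Also, $X_\nh$ projects to a vector field $\widetilde X_\nh$. The 2-form of the partially reduced system \cite{Koiller} is $\widetilde\Omega:=\Omega_{\tQ}-B_{\langle J\mathcal K\rangle}$, and we have just seen that
\begin{equation}\label{Eq:chap}
\rho_W^*\widetilde\Omega|_\cC=\Omega_\M|_\cC .
\end{equation}
Since $TQ=D\oplus W$, the map $T\rho_W$ restricts to an isomorphism $\cC_m\to T_{\rho_W(m)}(T^*\tQ)$. Thus {\em two forms on $T^*\tQ$ are equal as soon as their pull-backs agree on $\cC$}.

\section{Reduction by the momentum map}\label{S:red}

In this section we describe the level sets and the 2-form $\bB$ that enter the theorem of \cite{BGTZ}, and then we prove it.

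\subsection{The momentum level sets}

In the setting of Sec.~\ref{Ss:first}, $T\pi_W$ maps $S$ isomorphically onto the tangent spaces to the $F$-orbits. So the invariant vector fields $Y_i$ project to $(\eta_i)_{\tQ}$, for functions $\eta_i:\tQ\to\mathfrak f$ that form a basis of $\mathfrak f$ at each point. Explicitly, $\eta_i\circ\pi_W$ is the class of $\zeta_i$ modulo $\mathfrak w$. Let $\mu^i:\tQ\to\mathfrak f^*$ be the dual basis, and let $\widetilde J:T^*\tQ\to\mathfrak f^*$ be the canonical momentum map, $\langle\widetilde J(\alpha),\nu\rangle=\alpha(\nu_{\tQ})$. By \eqref{Eq:rhoW}, $\langle\widetilde J,\eta_i\rangle=\widetilde J_i$. Therefore, for $\mu=c_i\mu^i$ with $c=(c_1,\dots,c_k)\in\R^k$,
$$
\widetilde J^{-1}(\mu):=\{\alpha_x\in T^*\tQ\ :\ \widetilde J(\alpha_x)=\mu(x)\}=\bigcap_i\widetilde J_i^{-1}(c_i)=\rho_F^{-1}\big(T^*\bQ\times\{c\}\big).
$$
As $\rho_F$ is a submersion, this is an $F$-invariant submanifold, and
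\begin{equation}\label{Eq:slice}
\widetilde J^{-1}(\mu)/F=T^*\bQ\times\{c\}.
\end{equation}
We write $\iota_\mu:\widetilde J^{-1}(\mu)\to T^*\tQ$ for the inclusion and $\rho_\mu:\widetilde J^{-1}(\mu)\to\widetilde J^{-1}(\mu)/F$ for the restriction of $\rho_F$.

\subsection{The 2-form $\bB$ and the dynamical condition}\label{Ss:B}

This subsection does not use the vertical symmetry condition. The principal connection with horizontal space $\Hor$ is $A=A_W+Y^i\otimes\zeta_i$, and its curvature is $K_V(u,u')=dA(u_H,u'_H)$. Put $R:=K_W+d^DY^i\otimes\zeta_i$, and let $\kappa_\g$ be the $\g^*$-valued 1-form with $\langle\kappa_\g(u),\xi\rangle=\kappa(u,\xi_Q)$.

We regard the value of a semi-basic form at $m\in\M_q$ as a form on $T_qQ$. The 2-form of \cite{BY,BGTZ} is $\bB:=B_1+\cB$, where $\cB$ is the semi-basic form given at $m=\kappa^\sharp(v)$ by
\begin{equation}\label{Eq:calB}
\cB_m(u,u'):=-\langle J(m),K_V(u,u')\rangle-\tfrac12\,(\kappa_\g\wedge\ii_{v_S}R)(u_H,u'_H).
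\end{equation}

\begin{remark}\label{R:sign}
In \cite{BGTZ} the curvature term is printed with a plus sign, and the sign convention for the curvature is not stated. That formula is \eqref{Eq:calB} when the curvature of horizontal vector fields is read as $A([X,X'])=-dA(X,X')$. The dynamical condition asserted there forces this reading. Indeed, for $k=0$ it gives $\bB=0$, whereas the other sign gives $2\langle J,\tau^*K_W\rangle$, which in general changes the dynamics. See also Sec.~\ref{S:example}.
\end{remark}

\begin{proposition}\label{P:dyn}
The 2-form $\bB$ satisfies $\ii_{X_\nh}\bB=0$.
\end{proposition}

\begin{proof}
For $w\in D_q$ and $u,u'\in T_qQ$ set $b(w;u,u'):=\langle\kappa_\g(w),R(u,u')\rangle$. This is trilinear, skew in $u,u'$, and zero if $u'\in W$. The forms $K_V$ and $R$ agree on $\Hor$, because the $Y^i$ vanish there. So, at $m=\kappa^\sharp(v)$, the definitions read
\begin{equation}\label{Eq:Bb}
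\begin{split}
B_1(u,u')&=b(v;u,u'),\\
\cB(u,u')&=-b(v;u_H,u'_H)-\tfrac12\big(b(u_H;v_S,u'_H)-b(u'_H;v_S,u_H)\big).
\end{split}
\end{equation}

The vector field $Z_i:=(\zeta_i)_\M$ projects to $Y_i$, hence lies in $\cC$. It is tangent to the $G$-orbits, on which $\varphi$, $J_j$ and $H_\M$ are constant. Evaluating \eqref{Eq:split} on $(Z_i,X_\nh)$ and using \eqref{Eq:Xnh}, we get
$$
b(v;Y_i,v)=B_1(Z_i,X_\nh)=dJ_i(X_\nh)+dH_\M(Z_i)=0 .
$$
This holds for every $v\in D_q$. By polarization,
\begin{equation}\label{Eq:skew}
b(w;s,w')=-b(w';s,w)\qquad\text{for all } w,w'\in D_q,\ s\in S_q .
\end{equation}
In particular, the last term of $\cB(u,u')$ in \eqref{Eq:Bb} equals $-b(u_H;v_S,u'_H)$.

Since $X_\nh(m)$ projects to $v=v_H+v_S$, we must show that $\bB(v,u)=0$ for all $u\in T_qQ$. If $u\in W$ this is clear. If $u\in S$, then $\bB(v,u)=-b(v;u,v)=0$ by \eqref{Eq:skew}. If $u\in\Hor$, then
$$
\bB(v,u)=b(v;v,u)-b(v;v_H,u)-b(v_H;v_S,u)=b(v_S;v_S,u)=-b(u;v_S,v_S)=0,
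$$
again by \eqref{Eq:skew}.
\end{proof}

The form $\cB$ is $G$-invariant, being built from invariant and equivariant data, and $\cB_m(u,u')$ depends on $u,u'$ only through $T\pi(u)$ and $T\pi(u')$. Hence $\cB=\rho^*\overline\cB$ for a 2-form $\overline\cB$ on $\M/G$ which is semi-basic over $\bQ$. On $\M/G=T^*\bQ\times\R^k$ we define
$$
\overline\Omega:=\Omega_{\bQ}+\overline\cB,
$$
with $\Omega_{\bQ}$ pulled back from the first factor. By Lemma~\ref{L:nondeg}, {\em the restriction of $\overline\Omega$ to each slice $T^*\bQ\times\{c\}$ is nondegenerate}. Adding $\cB$ to both sides of \eqref{Eq:split} gives
\begin{equation}\label{Eq:normal}
(\Omega_\M+\bB)|_\cC=\big(\rho^*\overline\Omega+\cY^i\wedge dJ_i\big)|_\cC .
\end{equation}

\subsection{The reduction theorem}

The form $\bB$ is $G$-invariant and semi-basic, and $\bB_m(u,\cdot)=0$ for $u\in W$. Under the vertical symmetry condition it therefore descends to a semi-basic form $\widetilde\bB$ on $T^*\tQ$. We set $\widetilde\Omega_\bB:=\widetilde\Omega+\widetilde\bB$.

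\begin{theorem}[{\cite[Thm.~3.9]{BGTZ}}]\label{T:main}
Assume the dimension assumption, the conserved quantity assumption and the vertical symmetry condition. Let $\mu=c_i\mu^i$ with $c\in\R^k$.
\begin{enumerate}
\item[$(i)$] The 2-form $\widetilde\Omega_\bB$ is almost symplectic, $\widetilde\Omega_\bB$ and $\widetilde H$ are $F$-invariant, and $\ii_{\widetilde X_\nh}\widetilde\Omega_\bB=d\widetilde H$. The $k$ functions $\widetilde J_i=\langle\widetilde J,\eta_i\rangle$ are independent $F$-invariant first integrals of $\widetilde X_\nh$, with hamiltonian vector fields $(\eta_i)_{T^*\tQ}$.
\item[$(ii)$] There is a unique almost symplectic form $\omega^\bB_\mu$ on $\widetilde J^{-1}(\mu)/F$ with $\iota_\mu^*\widetilde\Omega_\bB=\rho_\mu^*\omega_\mu^\bB$.
\item[$(iii)$] The vector field $X_\red$ is tangent to $\widetilde J^{-1}(\mu)/F$. On this manifold $\ii_{X_\red}\omega_\mu^\bB=dH_\mu$, where $H_\mu$ is the restriction of $H_\red$.
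\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{Eq:chap}, $\rho_W^*\widetilde\Omega_\bB$ agrees with $\Omega_\M+\bB$ on $\cC$, and identities on $T^*\tQ$ can be checked on $\cC$. Therefore
\begin{equation}\label{Eq:two}
\widetilde\Omega_\bB=\rho_F^*\overline\Omega+\widetilde\cY^i\wedge d\widetilde J_i
\qquad\text{and}\qquad
\ii_{\widetilde X_\nh}\widetilde\Omega_\bB=d\widetilde H,
\end{equation}
the first by \eqref{Eq:normal}, and the second by \eqref{Eq:Xnh} and Prop.~\ref{P:dyn}.

$(i)$ The form $\widetilde\Omega_\bB$ differs from $\Omega_{\tQ}$ by an $F$-invariant semi-basic form, so it is $F$-invariant and, by Lemma~\ref{L:nondeg}, nondegenerate. The invariance of $\widetilde H$ and the invariance, independence and conservation of the $\widetilde J_i$ are inherited from $H_\M$ and the $J_i$. Contracting the first identity in \eqref{Eq:two} with $(\eta_i)_{T^*\tQ}=T\rho_W(Z_i)$ gives $d\widetilde J_i$.

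$(ii)$ Let $\omega_\mu^\bB$ be the restriction of $\overline\Omega$ to the slice \eqref{Eq:slice}, which we know to be nondegenerate. Since $\iota_\mu^*d\widetilde J_i=0$, the first identity in \eqref{Eq:two} gives $\iota_\mu^*\widetilde\Omega_\bB=\rho_\mu^*\omega_\mu^\bB$. Uniqueness holds because $\rho_\mu^*$ is injective.

$(iii)$ The $\widetilde J_i$ are conserved, so $\widetilde X_\nh$ is tangent to $\widetilde J^{-1}(\mu)$ and its projection $X_\red$ is tangent to $\widetilde J^{-1}(\mu)/F$. Pulling back the second identity in \eqref{Eq:two} by $\iota_\mu$ and using $(ii)$, we obtain $\rho_\mu^*(\ii_{X_\red}\omega_\mu^\bB-dH_\mu)=0$, which proves the claim.
\end{proof}

\section{The reduced spaces as cotangent bundles}\label{S:ident}

Our proof produces the reduced spaces as copies of $T^*\bQ$. To recover the second theorem of \cite{BGTZ} we only have to check that this identification is the one used there.

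Let $\widetilde Y^i$ be the 1-forms on $\tQ$ with $\pi_W^*\widetilde Y^i=Y^i$. For $\alpha\in\widetilde J^{-1}(\mu)$, the shifted covector $\alpha-c_i\widetilde Y^i$ annihilates the tangent space to the $F$-orbit, so it is the pull-back of a covector on $\bQ$. The map $\varphi_\mu:\widetilde J^{-1}(\mu)/F\to T^*\bQ$ of \cite{BGTZ} sends the class of $\alpha$ to this covector. Denote by $\overline\cB_\mu$ the restriction of $\overline\cB$ to $\widetilde J^{-1}(\mu)/F$.

\begin{theorem}[{\cite[Thm.~4.3]{BGTZ}}]\label{T:ident}
Under the hypotheses of Theorem~\ref{T:main}, $\varphi_\mu$ is a diffeomorphism and $\omega_\mu^\bB=\varphi_\mu^*\Omega_{\bQ}+\overline\cB_\mu$. If $\dim\bQ=1$, then $\overline\cB_\mu=0$.
\end{theorem}

\begin{proof}
Write $\alpha=\rho_W(m)$. For $u\in\Hor$ we have $Y^i(u)=0$, so \eqref{Eq:rhoW} and \eqref{Eq:phi} give
$$
\langle\alpha-c_i\widetilde Y^i,T\pi_W(u)\rangle=m(u)=\langle\varphi(m),T\pi(u)\rangle .
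$$
Thus $\varphi_\mu$ is well defined and equals the projection $T^*\bQ\times\{c\}\to T^*\bQ$. The formula is then the definition of $\omega_\mu^\bB$ in the previous proof. A semi-basic 2-form over a base of dimension one is zero.
\end{proof}

\section{The leaves of the reduced bracket}\label{S:bracket}

In this section we show that \eqref{Eq:normal} also determines the reduced bracket. By Lemma~\ref{L:nondeg}, each $f\in C^\infty(\M)$ defines a unique section $X_f$ of $\cC$ with $\ii_{X_f}(\Omega_\M+\bB)|_\cC=df|_\cC$. The gauge transformation of the nonholonomic bracket by $\bB$ \cite{BGN} is $\{g,f\}_\bB:=X_f(g)$. It is $G$-invariant, so it induces an almost Poisson bracket $\{\cdot,\cdot\}^\bB_\red$ on $\M/G$.

\begin{theorem}[{\cite[Thm.~5.2]{BGTZ}, \cite{BMT}}]\label{T:leaves}
Assume the dimension assumption and the conserved quantity assumption. The characteristic distribution of $\{\cdot,\cdot\}^\bB_\red$ is integrable, and its almost symplectic leaves are the connected components of the slices $T^*\bQ\times\{c\}$, endowed with the restriction of $\overline\Omega$. Under the vertical symmetry condition, these slices are the manifolds $(\widetilde J^{-1}(\mu)/F,\omega_\mu^\bB)$.
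\end{theorem}

\begin{proof}
Let $\bar f\in C^\infty(\M/G)$ and $f=\rho^*\bar f$. The invariant vector field $X_f$ projects to $X_{\bar f}:=\{\cdot,\bar f\}^\bB_\red$. By \eqref{Eq:normal},
$$
\rho^*\big(\ii_{X_{\bar f}}\overline\Omega-d\bar f\,\big)+\cY^i(X_f)\,dJ_i-X_f(J_i)\,\cY^i=0\qquad\text{on }\cC .
$$
Evaluating on $Z_j$ gives $X_f(J_j)=0$, so $X_{\bar f}$ is tangent to the slices. Every vector tangent to a slice has a lift to $\cC$, and this lift is annihilated by the $dJ_i$. Evaluating on such lifts shows that $\ii_{X_{\bar f}}\overline\Omega=d\bar f$ on each slice. Since $\overline\Omega$ is nondegenerate on the slices and $\bar f$ is arbitrary, the vector fields $X_{\bar f}$ span their tangent spaces, and the 2-form induced by the bracket is the restriction of $\overline\Omega$. The last assertion follows from \eqref{Eq:slice} and the definition of $\omega_\mu^\bB$.
\end{proof}

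\begin{remark}
On an almost symplectic manifold $(P,\omega)$, the cyclic sum of $\{f,\{g,h\}\}$ equals $d\omega(X_f,X_g,X_h)$. Since $d\overline\Omega=d\overline\cB$, Theorem~\ref{T:leaves} shows that $\{\cdot,\cdot\}^\bB_\red$ is twisted Poisson, with Jacobiator given by the exact 3-form $d\overline\cB$. Moreover, $X_\red=\{\cdot,H_\red\}^\bB_\red$ by Prop.~\ref{P:dyn}. So, for free actions, these results of \cite{BY} are also consequences of Prop.~\ref{P:split}.
\end{remark}

\section{Example: the Chaplygin ball}\label{S:example}

We evaluate \eqref{Eq:Bb} for a balanced ball of mass $m_0$, radius $r$ and inertia tensor $\mathbb I$ rolling on a plane, as in \cite[Sec.~6.3]{BGTZ}. Here $Q=\mathrm{SO}(3)\times\R^2$, $G=\mathrm{SE}(2)$ and $G_W=\R^2$. Let $\boldsymbol\alpha,\boldsymbol\beta,\boldsymbol\gamma$ be the rows of the attitude matrix, so that $\boldsymbol\gamma\in\bQ=S^2$. Let $\boldsymbol\lambda$ be the left Maurer--Cartan form, with values in $\R^3$. The components of $A_W$ are the constraint forms $dx-r\,\boldsymbol\beta\cdot\boldsymbol\lambda$ and $dy+r\,\boldsymbol\alpha\cdot\boldsymbol\lambda$.

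Identify $D_q$ with $\R^3$ by $\boldsymbol\lambda$, so that $v$ becomes the body angular velocity $\boldsymbol\Omega$. Then $k=1$, $Y_1=\boldsymbol\gamma$ and $J_1=\boldsymbol\gamma\cdot\mathbb I\boldsymbol\Omega$. We take $\Hor=\boldsymbol\gamma^\perp$, so that $Y^1=\boldsymbol\gamma\cdot\boldsymbol\lambda$. The structure equations are $d\boldsymbol\lambda(u,u')=-u\times u'$ and $d(\mathbf e\cdot\boldsymbol\lambda)(u,u')=\mathbf e\cdot(u\times u')$ for $\mathbf e=\boldsymbol\alpha,\boldsymbol\beta,\boldsymbol\gamma$. For $w,u,u'\in D_q$ they give
$$
b(w;u,u')=\Big((\boldsymbol\gamma\cdot\mathbb Iw)\,\boldsymbol\gamma-m_0r^2\big(w-(\boldsymbol\gamma\cdot w)\boldsymbol\gamma\big)\Big)\cdot(u\times u').
$$
The area form $\sigma$ of $S^2$ pulls back to $\boldsymbol\gamma\cdot(u\times u')$. Substituting $v_S=(\boldsymbol\gamma\cdot\boldsymbol\Omega)\boldsymbol\gamma$ in \eqref{Eq:Bb}, we find
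$$
\cB=-\big(J_1+m_0r^2\,\boldsymbol\gamma\cdot\boldsymbol\Omega\big)\,\sigma
\qquad\text{and}\qquad
\bB=m_0r^2\,\boldsymbol\Omega\cdot d\boldsymbol\lambda .
$$
This $\bB$ is the 2-form used for the ball in \cite{BGTZ}, in agreement with Remark~\ref{R:sign}. By Theorem~\ref{T:ident}, the reduced space at the level $J_1=c$ is $T^*S^2$ with the almost symplectic form $\Omega_{S^2}-(c+m_0r^2\,\boldsymbol\gamma\cdot\boldsymbol\Omega)\,\sigma$. (The final formula of \cite[Sec.~6.3]{BGTZ} is printed with the opposite sign of $c$.)

\end{document}
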